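\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\begin{document}
\title{{\bf Perfect Coordination and the Exact Phase Structure of the Minority Game with Bankruptcy}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that replacing bankrupt agents by random ones can remove herding from the minority game (MG) completely. Let each of $N$ agents hold one strategy, let the $m$-bit histories be random, and let $R$ be the award-to-fine ratio. If $1<R\le(2^m+1)/(2^m-1)$, then for every $N$, $m$ and bankruptcy level the game almost surely locks into the optimal state $\sigma=1/2$. For $m\ge3$ this window is exact: locking has probability zero below it, and permanent herding has positive probability above it. We also bound the long-time fluctuations for all $R>1$, and extend the bound to real histories with long memory. In the locked state, $N-1$ agents form an exactly cancelling crowd and anticrowd.
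\end{abstract}

\maketitle

{PACS numbers: 89.65.Gh, 87.23.Ge, 02.50.Le}

\section{Introduction}

Agents who compete for a scarce resource waste it when they act alike. The minority game of Challet and Zhang \cite{challet} is the standard model of this effect. The waste is measured by the standard deviation $\sigma$ of the attendance. It equals $\sqrt N/2$ when the $N$ agents toss coins, and it cannot be less than $1/2$. We ask how close to this minimum selection alone can bring a population.

Li et al.~\cite{li} replaced the worst agents at fixed times. They found a much smaller $\sigma$, provided that each agent holds several strategies. Johnson et al.~\cite{johnson} introduced individual replacement at bankruptcy, in a model whose agents are described by a single probability. In that model evolution can freeze in an inefficient state \cite{freeze}, and Hod and Nakar \cite{hod} showed that the outcome depends on the award-to-fine ratio $R$. The work closest to ours is that of Yuan and Chen \cite{yuan}, who applied bankruptcy to the look-up tables of the original MG. In their simulations herding is strongly reduced, and $\sigma^2/N$ is a universal increasing function of $z=2^m/N$ that tends to the coin-tossing value. They found a further reduction for $R>1$, and observed $\sigma=1/2$ for $m=1$ and $2$. They explained these findings qualitatively with a Crowd-Anticrowd theory \cite{crowd} for one strategy per agent, uniformly sampled histories and a reduced strategy space. We know of no rigorous result for their model.

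Optimal or nearly optimal coordination is known for other kinds of agents. These correct for their own impact \cite{marsili}, switch sides with a probability of order $1/N$ \cite{reents}, play best replies \cite{kets}, or follow a common protocol based on the attendance figures \cite{biswas,rajpal}. References \cite{biswas,rajpal} also note that when all agents but one cancel, the remaining one always loses.

In this paper we show that bankruptcy followed by blind replacement finds such a state and keeps it. This happens for every memory length, in the full strategy space, and in a window of $R$ that does not depend on $N$.

\section{Exact Results}

There are $N\ge3$ seats, with $N$ odd, and $P=2^m$ histories, with $m\ge1$. The agent in seat $i$ has a wealth $w_i$ and a table $a_i\in\{\pm1\}^P$. In round $t$ the history is $\mu_t$ and the agent plays $a_i^{\mu_t}$. We write $A^\mu=\sum_i a_i^\mu$ and $A_t=A^{\mu_t}$. Each agent in the minority gains $R>0$, and each agent in the majority loses $1$. Every agent with $w_i<-d$ is then replaced by one with zero wealth and an independent, uniformly random table. Here $d$ is a positive integer, and all agents are new at the start. A \emph{real} history is the list of the last $m$ minority signs. \emph{Random} histories \cite{cavagna} are independent and uniform. Except in Proposition 1, each agent holds $S=1$ table.

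Let $\langle\cdot\rangle_T$ be the average over the first $T$ rounds, and put
\begin{equation}
\sigma_T^2=\tfrac14\langle A_t^2\rangle_T,\qquad D=d+1,\qquad
\epsilon=\frac{R-1}{R+1},\qquad R_m=\frac{P+1}{P-1}.
\end{equation}
Thus $R\le R_m$ means $\epsilon\le1/P$. We say that the game \emph{locks} if $|A_t|=1$ for all large $t$. In that case $\sigma_T\to1/2$.

\begin{theorem}
Let the histories be random. The following hold for every $N$ and $d$.

(a) If $1<R\le R_m$, the game locks almost surely, from any initial state. Eventually $N-1$ agents survive forever, and their tables sum to zero.

(b) If $R\le1$, the game locks with probability zero. If $R<1$, then $\liminf\sigma_T^2\ge(1-R)N/(8D)$ almost surely.

(c) If $R>R_m$ and $m\ge3$, the probability of locking lies strictly between $0$ and $1$. With positive probability, $|A_t|=N$ infinitely often and $\liminf\sigma_T^2\ge(N-2)^2/(4P)$.
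\end{theorem}

The next result holds outside the window too, and it covers real histories.

\begin{theorem}
Suppose that the histories are random and $R>1$, or that they are real and
\begin{equation}
m\ge32D,\qquad R\ge1+2^{32D-m}.\label{cond}
\end{equation}
Then for every $N$, almost surely,
\begin{equation}
\limsup_{T\to\infty}\langle|A_t|\rangle_T\le1+(N-1)\epsilon,\qquad
\limsup_{T\to\infty}\sigma_T^2\le\frac{1+(N^2-1)\epsilon}{4}.\label{bound}
\end{equation}
\end{theorem}

For random histories and $m\ge3$, Theorem 1(c) shows that the bound on $\sigma_T^2$ is asymptotically attained as $R\downarrow R_m$ and $N\to\infty$. For real histories, take the smallest $R$ allowed by Eq.~(\ref{cond}). The long-time mean of $|A_t|$ is then at most $1+2^{32D-1}/z$. It stays bounded as $N\to\infty$ at fixed $z$, whereas the fluctuations on the universal curve are of order $\sqrt N$.

For several strategies per agent we have a weaker statement. Each new agent now draws $S$ independent tables and plays the one that has predicted best during its life, with ties broken at random.

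\begin{proposition}
For all $S$, $N$, $m$, $d$ and $R>1$, with real or random histories, there is a positive probability that the game locks and the total wealth grows linearly.
\end{proposition}

Reference \cite{yuan} found unbounded wealth above a value $R_c(N)>1$. In infinite time it can therefore occur at every $R>1$.

The choice $R>1$ can also be read as an evolutionary scheme for the usual game with payoffs $\pm1$. An agent of age $\tau$ whose wins exceed its losses by $y$ has wealth $(R+1)(y+\epsilon\tau)/2$. It therefore faces a bankruptcy level that recedes by $\epsilon$ per round. By Theorem 1(a), any rate $0<\epsilon\le2^{-m}$ gives the best possible performance.

These are infinite-time results. We give no bound on the locking time, which may be far beyond the reach of simulations, and we do not compute the curve at exactly $R=1$. Condition (\ref{cond}) is not optimized, and it excludes the memory lengths simulated in Ref.~\cite{yuan}.

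\section{An exact Crowd-Anticrowd theory for the MG with bankruptcy}

The total payoff in a round is
\begin{equation}
\tfrac12\left[N(R-1)-(R+1)|A_t|\right].\label{total}
\end{equation}
The \emph{score} of a seat is the payoff accumulated by its successive occupants from some given time. At the $k$th bankruptcy after that time the score is below $-(k-1)d$. Hence, for $x\ge0$,
\begin{equation}
\text{score always}\ge-x\quad\Longrightarrow\quad\text{at most }1+x/d\text{ bankruptcies}.\label{score}
\end{equation}

We use the martingale strong law, the conditional Borel--Cantelli lemma, L\'evy's zero--one law, and three standard facts about a random walk whose independent, identically distributed steps are negative with positive probability \cite{feller}.

(W1) If the mean step is at most zero, the walk is almost surely unbounded below.

(W2) If the steps are bounded below and have positive mean, the overall minimum has finite mean.

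(W3) The expected number of visits to $[0,\ell]$ before the walk becomes negative is at most $C(1+\ell)^2$, where $C$ does not depend on the starting point.

To obtain (W3), cut the path at its strict record minima, including the start. A visit to $[0,\ell]$ belongs to a piece that starts in $[0,\ell]$, and it lies within $\ell$ of that start. The descending ladder renewal function bounds the expected number of such pieces. By duality, the weak ascending one bounds the expected number of such visits per piece. Both functions are $O(1+\ell)$.

\medskip\noindent\emph{Steering.}
As in the theory of weakly acyclic games \cite{young}, we exhibit a favorable path and show that chance must eventually follow it. The difficulty here is that wealth is unbounded, so the path can be arbitrarily long. A \emph{steering rule} prescribes the new table at some of the replacements, as a function of the past. Let $M$ be the total number of prescriptions, and let $\E^*$ denote expectation in the steered game. Simultaneous bankruptcies are handled one at a time.

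\begin{lemma}
Every event $\mathcal E$ has probability at least $\E^*[2^{-PM}1_{\mathcal E}]$ in the true game.
\end{lemma}

\noindent\emph{Proof.} Run the steered game. At each prescription toss an independent coin with success probability $2^{-P}$. The true game is obtained by following the steered one until the first failure, drawing there a uniform table different from the prescribed one, and continuing without steering. Given the steered path, no failure occurs with probability $2^{-PM}$. $\square$

\medskip
Single out a seat $j$ and let $B=\sum_{i\ne j}a_i$. The entries of $B$ are even. A history is \emph{free} if $B^\mu=0$. On a free history the agent in seat $j$ decides the outcome, and loses. The other histories are \emph{forced}, and their majority sign is $\sgn B^\mu$. An agent $i\ne j$ is a \emph{contrarian} if $a_i^\mu=-\sgn B^\mu$ on every forced history. The contrarians are our anticrowd. They win on all forced histories, so
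\begin{equation}
\text{in every round, a contrarian earns at least as much as seat }j.\label{dom}
\end{equation}

The \emph{repair rule} never steers seat $j$. When an agent $i\ne j$ goes bankrupt, the rule prescribes its old entries on the free histories and $-\sgn B^\mu$ on the forced ones. Each changed entry moves $B^\mu$ two units toward zero. So free histories stay free, contrarians stay contrarians, and the new agent is a contrarian. The vector $B$ changes exactly when a non-contrarian is replaced, and hence at most $N-1$ times.

\medskip\noindent\emph{Survival of the anticrowd.}
Freeze all tables outside seat $j$, and call the tenure of one occupant of $j$ a \emph{life}. Let $L$ be the length of a life and $G_i$ the payoff of seat $i$ during it. An occupant's wealth never falls below $-D$. By Eq.~(\ref{dom}), a contrarian's score therefore never falls more than $D$ below its value at the start of the current life.

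With random histories, lives are independent and identically distributed. The length $L$ is determined by the histories and the forced entries of $a_j$. Given these, the free entries of $a_j$ are fair signs. The conditional mean payoff of $i$ in a round with history $\mu$ is thus $\frac12(R+1)(\epsilon-a_i^\mu\sgn B^\mu)$, where $\sgn0=0$. When $\E L<\infty$, Wald's identity gives
\begin{equation}
\E G_i=\frac{R+1}{2}\Big(\epsilon-\frac{k_i}{P}\Big)\E L,\qquad
k_i=\sum_\mu a_i^\mu\sgn B^\mu,\qquad \sum_{i\ne j}k_i=\sum_\mu|B^\mu|.\label{drift}
\end{equation}
The threshold $\epsilon=1/P$ arises because the $k_i$ are integers.

\begin{lemma}
Under the hypotheses of Theorem 2, with the tables outside $j$ frozen, the score of each contrarian is almost surely bounded below.
\end{lemma}

\noindent\emph{Proof.} If some life is infinite, this follows from Eq.~(\ref{dom}). Otherwise it suffices to bound the score at the ends of lives. Write $G$ for the contrarian's payoff in a life. With random histories we may assume $L<\infty$ almost surely, since otherwise an infinite life eventually occurs. Then $G\ge-D$, and the conditional mean of $G$ is at least $(R-1)L/2>0$. The strong law finishes this case.

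Now let the histories be real. During one life, each history is a fixed function of the previous one. The life therefore begins with \emph{new} rounds, whose histories are distinct, and any remaining rounds repeat a cycle. In a new round the action of $j$ is a fair sign, given the play so far. Repeated rounds can be biased against the contrarian, and we control them with a potential.

Let $r(\mu)$ be the length of the longest suffix of $\mu$ that has a period at most $12D$. In one round $r$ grows by at most $1$. Of the two possible successors of a history, at most one has $r>24D$. This is the easy case of the periodicity lemma \cite{fine}. Indeed, suppose both do, with periods $p,q\le12D$, and number the earlier signs backward as $b_1,b_2,\dots$. Then the two new signs are $b_p$ and $b_q$. But $b_p=b_{p+q}=b_q$, a contradiction.

Put $r_0=m-8D+1$ and $V(\mu)=\phi(r(\mu))$, where
\begin{equation}
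\phi(r)=\tfrac14\,2^{\,r-r_0}\quad(r\le r_0),\qquad \phi(r)=\tfrac14(r-r_0+1)\quad(r\ge r_0).
\end{equation}
Then $0<V\le\phi(m)=2D$ and $\phi(r+1)\le\min\{2\phi(r),\phi(r)+\frac14\}$. So the change $\Delta V$ in a round is at most $\frac14$. By Eq.~(\ref{cond}), $\phi(24D)=2^{32D-m}/8\le(R-1)/8$. In a new free round the two successors are equally likely, so the conditional mean of $\Delta V$ is at most
\begin{equation}
\tfrac12\phi(\min\{r+1,m\})+\tfrac12\phi(24D)-\phi(r)\le\frac{R-1}{16}-D\,1_{\{r=m\}}.
\end{equation}

In a new free round let $u$ be the contrarian's payoff. In a new forced round let $u=R$ if $j$ loses and $u=0$ if $j$ wins. The conditional means of $u$ are $(R-1)/2$ and $R/2$, respectively. In every new round, the bounded variable
\begin{equation}
X=u-\Delta V-\tfrac14 1_{\{\text{forced}\}}-D\,1_{\{\text{free},\ r=m\}}
\end{equation}
therefore has conditional mean at least $7(R-1)/16$. We claim that in every finite life
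\begin{equation}
G-(V_{\rm end}-V_{\rm start})\ge\sum_{\text{new rounds}}X.\label{life}
\end{equation}

Let the life have $f$ new forced rounds and $h$ new free rounds, of which $h_*$ have $r=m$. Let $U=\sum u$, and let $V_*$ be the value of $V$ just after the last new round. Then Eq.~(\ref{life}) reads
\[
G-(V_{\rm end}-V_*)\ge U-f/4-Dh_*.
\]
We have $G\ge U$ if no free history is repeated. We always have $G\ge U+h-D$, by Eq.~(\ref{dom}), because the contrarian outearns $j$ by $u+1$ in a new free round and by at least $u$ in a new forced round. There are three cases.
\begin{itemize}
\item No round is repeated. Then $V_{\rm end}=V_*$ and $G\ge U$.
\item Some round is repeated and $h+f\le12D$. The cycle has length at most $12D$, so all its histories have $r=m$, and $V_{\rm end}=V_*$. If the cycle has no free history, then $G\ge U$. Otherwise $h_*\ge1$ and $G\ge U-D$.
\item Some round is repeated and $h+f>12D$. Then $h+f/4>3D$, so $G-2D\ge U+h-3D\ge U-f/4$.
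\end{itemize}
This proves Eq.~(\ref{life}). Sum it over successive lives. The terms in $V$ telescope, and the right side tends to $+\infty$ by the martingale strong law. $\square$

\medskip
Under the repair rule, apply Lemma 2 at the start and after each change of $B$. After the last change only contrarians go bankrupt outside $j$. By Eq.~(\ref{score}) they do so finitely often, so $M<\infty$ almost surely. Lemma 1 now gives the following statement. Its proof is unchanged if some seats other than $j$ are exempt from replacement.

\begin{lemma}
Under the hypotheses of Theorem 2, from any state, there is a positive probability that only finitely many bankruptcies occur outside seat $j$.
\end{lemma}

\noindent\emph{Proof of Theorem 2.}
For a set $K$ of seats, let $\mathcal E_t(K,n)$ be the event that every seat of $K$ has a bankruptcy in the rounds $(t-n,t]$. We show that, for $|K|\ge2$ and every $n$, these times $t$ almost surely have density zero. We use downward induction on $|K|$.

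Fix distinct $i,j\in K$, and consider the game continued from time $t$ with no replacements outside $K$. On $\mathcal E_t(K,n)$ the agents of $K$ have age less than $n$, so the data that determine this game range over a finite set. By Lemma 3 there are $q>0$ and $n'$, independent of those data, such that seat $i$ has no bankruptcy after $t+n'$ with probability at least $q$.

The true game agrees with this one until a seat outside $K$ goes bankrupt. Fix $s>n'$. On $\mathcal E_t(K,n)$, with conditional probability at least $q$, one of the following therefore occurs:

(i) $\mathcal E_{t+s}(K\cup\{l\},n+s)$ holds for some $l\notin K$;

(ii) seat $i$ has a bankruptcy in $(t-n,t]$ and none in $(t+n',t+s]$.

\noindent Case (i) is impossible if $K$ contains all seats, and otherwise has density zero by induction. In case (ii), some bankruptcy of $i$ in $(t-n,t+n']$ is followed by at least $s-n'$ rounds without one. So (ii) has upper density at most $(n+n')/(s-n')$. Both events are decided by time $t+s$. The martingale strong law, applied to each residue class of $t$ modulo $s$, bounds the upper density of $\mathcal E_t(K,n)$ by $(n+n')/[q(s-n')]$. Letting $s\to\infty$ completes the induction.

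Each replacement adds wealth by resetting a negative balance to zero. In a block of $n$ rounds one seat receives at most $n+d$ in this way. Blocks in which two seats go bankrupt have density zero. So the long-time rate at which wealth is added is at most $1+d/n$ for every $n$, and hence at most $1$. Since the total wealth stays at least $-Nd$, the time average of Eq.~(\ref{total}) has lower limit at least $-1$. This is the first bound in Eq.~(\ref{bound}). The second follows from $A_t^2\le(N+1)|A_t|-N$. $\square$

\medskip\noindent\emph{Proof of Theorem 1(a).}
We steer the game to $B=0$ in two stages, with $\E^*M\le C$. Here $C$ denotes constants that depend on $N,m,d,R$ but not on the initial state.

\emph{Stage 1.} Call an agent \emph{heavy} if it is in the majority on more than $P/2$ histories. Treat each bankrupt agent as follows.
\begin{itemize}
\item If it is in the majority on some histories with $|A^\mu|\ge3$, prescribe its table with all those entries reversed.
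\item Otherwise, if it is not heavy, prescribe its old table.
\item Otherwise, end the stage and call its seat $j$.
\end{itemize}
During this stage the signs of the $A^\mu$ are constant and no $|A^\mu|$ increases. So each seat changes its table at most once. Once a seat is not heavy, it wins on a fixed set of at least $P/2$ histories. By (W2) and Eq.~(\ref{score}), it then has at most $C$ bankruptcies on average in this stage. The stage thus uses at most $C$ prescriptions on average.

A heavy agent always exists, because every majority has more than $N/2$ members. Its mean payoff per round is at most $[R(P-2)-(P+2)]/(2P)$, which is negative for $R\le R_m$. Its bankruptcy either changes a table or ends the stage. Hence the stage ends almost surely. The agent that ends it was in the majority only where $|A^\mu|=1$, and there $B^\mu=0$. So at least $P/2+1$ histories are now free.

\emph{Stage 2.} Seat $j$ receives a random new agent, and we apply the repair rule from now on. Seat $j$ loses on a fixed set of $P/2+1$ histories, whatever its table. Its payoffs are therefore bounded above by the steps of a random walk with bounded steps and negative drift. In particular $L$ has an exponential tail.

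Divide the stage into at most $N$ epochs of constant $B$. Within an epoch the game agrees with the frozen game above. Let $W$ be the positive part of $w_j$ at the start of an epoch. We need three facts.

First, an epoch with $B\ne0$ ends almost surely. By Eq.~(\ref{drift}), some $i$ has $k_i\ge1$. This agent is not a contrarian, and $\E G_i\le0$. Also $G_i<0$ with positive probability, since a whole life may be spent on one free history where $i$ and $j$ agree. By (W1), $i$ goes bankrupt unless the epoch ends earlier.

Second, the contrarians have at most $C(1+W)$ bankruptcies on average during the epoch. By Eq.~(\ref{dom}), each loses at most $W+D$ during the life in progress. In later lives $G_i\ge-D$ and $\E G_i>0$, so (W2) and Eq.~(\ref{score}) apply.

Third, let $W'$ be the positive part of $w_j$ when the epoch ends, with $W'=0$ if it never ends. Given the state at the start of the epoch,
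\begin{equation}
\E^*W'\le W+C.\label{over}
\end{equation}
If the epoch ends during the life in progress, then $W'-W$ is at most the maximum of the walk with negative drift, which has finite mean. Suppose instead that it ends during a later life, whose length in the frozen game is $\ell$. Then $W'\le R\ell$. Moreover some non-contrarian $i$, solvent until then, began that life with $w_i+d\in[0,\ell]$. The values of $w_i+d$ at the starts of lives form a random walk, and the length of each life is independent of the earlier lives. By (W3), this case contributes at most
\[
N\sum_\ell R\ell\,\Pr(L=\ell)\,C(1+\ell)^2<\infty.
\]
There are finitely many configurations of tables, so the constants are uniform. This proves Eq.~(\ref{over}).

The first epoch has $W=0$. The three facts show that the steered game reaches $B=0$ almost surely and that $\E^*M\le C$. Let $\mathcal L$ be the event that eventually $N-1$ agents survive forever with tables summing to zero. By Lemma 1 and Jensen's inequality, $\Pr(\mathcal L)\ge2^{-PC}$ from every state. By the Markov property, the conditional probability of $\mathcal L$ given the first $t$ rounds never falls below $2^{-PC}$. By L\'evy's law it converges to $1_{\mathcal L}$. Hence $\Pr(\mathcal L)=1$. $\square$

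\medskip\noindent\emph{Proof of Theorem 1(b).}
By Eq.~(\ref{total}), bankruptcies never cease. Call a round with bankruptcies \emph{regular} if exactly one agent goes bankrupt and the other tables sum to zero, and \emph{irregular} otherwise. After an irregular round, the next round has $|A_t|\ge3$ with conditional probability at least $1/(4P)$. Indeed, a single newcomer may side with a nonzero $B^\mu$, and any two newcomers may both side with the odd sum of the rest. So if the game locks, there are almost surely finitely many irregular rounds.

Suppose that after a regular replacement in seat $j$, the poorest other agent $i$ has $w_i\le0$. With probability at least $P^{-D}/4$, the newcomer agrees with $i$ on one given history, differs on another, and the former is drawn $D$ times in a row. Then $i$ loses every round and is among the next agents to go bankrupt. That round is irregular, since the tables other than $a_i$ sum to $a_j-a_i\ne0$.

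So if the game locks, then almost surely every late newcomer finds all other agents with positive wealth. The newcomer is then the poorest agent and loses every round, so it is the next to go bankrupt. Thus eventually only one seat is replaced, and $B=0$. But then $\E G_i=D(R-1)/2\le0$ for every other seat, and by (W1) that seat goes bankrupt. Locking therefore has probability zero.

For $R<1$, the total payoff per round is at most $-N(1-R)/2$, and a replacement adds at most $D$ to the wealth. In the long run there are thus at least $N(1-R)/(2D)$ newcomers per round. Their first actions are independent fair signs, so the conditional mean of $A_t^2$ is at least their number. The martingale strong law gives the stated bound. $\square$

\medskip\noindent\emph{Proof of Theorem 1(c).}
Locking has positive probability by Proposition 1, proved below. For the herding state, fix a history $\nu$. Any given initial tables have positive probability.

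If $R_m<R<P-1$, start with $B^\nu=N-1$ and $B^\mu=0$ for $\mu\ne\nu$. Prescribe the old table at each bankruptcy outside $j$. Seat $j$ loses on $P-1$ histories, so $\E L<\infty$. Every $k_i$ equals $1$, so $\E G_i>0$ by Eq.~(\ref{drift}). The scores outside $j$ tend to infinity, and $M<\infty$ almost surely. Each occurrence of $\nu$ gives $|A_t|\ge N-2$, and each life begins with $|A_t|=N$ with probability $1/(2P)$. Lemma 1 gives the claim.

If $R\ge P-1$, let all agents play $+1$ on $\nu$. On each other history choose $(N-1)/2$ winners, going cyclically through the seats. Since $(P-1)(N-1)/2\ge2N$ for $P\ge8$, every agent wins on at least two histories. Its mean payoff is then positive. Prescribe the old table at every bankruptcy, and apply Eq.~(\ref{score}) and Lemma 1. $\square$

\medskip\noindent\emph{Proof of Proposition 1.}
Lemma 1 holds with $PS$ in place of $P$. Give $(N-1)/2$ agents only the constant table $+1$, give another $(N-1)/2$ only the constant table $-1$, and restore these tables at every bankruptcy. Then $|A_t|=1$, and each life in the last seat lasts $D$ rounds. The other scores are $\frac12(R-1)t\pm\frac12(R+1)Y_t$, where $Y_t$ is the sum of the minority signs so far.

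With random histories, the increments of $Y_t$ over lives are independent and symmetric. With real histories, the histories at the starts of lives form a finite Markov chain. It has a single closed class, since constant tables lead from any history to the all-plus one. Its stationary law is thus unique, and so invariant under reversal of all signs. In both cases $Y_t/t\to0$ almost surely. The scores grow linearly and $M<\infty$, so Lemma 1 applies. $\square$

\medskip
In conclusion, bankruptcy and random replacement suffice for optimal coordination in the MG. With one strategy per agent and random histories, the crowd and the anticrowd eventually cancel exactly, for all $N$ and $m$, whenever $1<R\le R_m$. For $m\ge3$ neither end of this window can be moved. With real histories and long memory, the fluctuations obey the same upper bound as with random histories. The locking time, almost sure bounds for $S\ge2$, and the curve at $R=1$ remain open.

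\end{document}
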